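\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand*{\R}{\mathbf{R}}
\newcommand*{\cC}{\mathcal{C}}
\newcommand*{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spec}{spec}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title[Isometries of symmetric cones]{Hilbert and Thompson isometries of
symmetric cones, a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Up to a linear automorphism, an isometry of a symmetric cone for the Thompson
metric inverts some of the irreducible factors, and an isometry for the Hilbert
metric is the identity or the inversion. This was proved by A.~Bosch\'e in
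\cite{B}, after L.~Moln\'ar had treated complex hermitian matrices in \cite{M}.
We give a short proof for all symmetric cones, reducible or not, which relies
only on textbook facts about euclidean Jordan algebras. The main simplification
concerns the Hilbert metric, where it comes from the identity
$(p-q)^2+(p+q-e)^2=e$ satisfied by any two idempotents.
\end{abstract}

\maketitle

\section{Preliminaries}

Let $J$ be a euclidean Jordan algebra with unit $e$ and rank $r$, and let $\cC$
be the interior of its set of squares. Then $\cC$ is a symmetric cone, and all
symmetric cones arise in this way. We write $\Aut(\cC)$ for the group of linear
bijections of $J$ that map $\cC$ onto itself, $L(x)$ for the multiplication by
$x$, and $P(x)=2L(x)^2-L(x^2)$. A \emph{symmetry} is an element whose square is
$e$. The idempotents $0$ and $e$ are called \emph{trivial}. We take the
following four facts from \cite[Chapters II--IV]{FK}.

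\begin{enumerate}
\item[(F1)] \emph{Spectral theorem.} Each $x\in J$ can be written
$x=\sum_{i=1}^r\lambda_ip_i$, where $(p_i)$ is a Jordan frame, that is, a family
of primitive idempotents with sum $e$ and $p_ip_j=0$ for $i\neq j$. The real
numbers $\lambda_i$, called eigenvalues, are determined by $x$ with their
multiplicities. They form the spectrum $\spec x$, and their sum $\Tr x$ is
linear in $x$.

\item[(F2)] The cone $\cC$ consists of the elements with positive eigenvalues.
For $a,b\in\cC$ we have $P(a)\in\Aut(\cC)$, $P(a)^{-1}=P(a^{-1})$ and
$(P(a)b)^{-1}=P(a^{-1})b^{-1}$.

\item[(F3)] \emph{Peirce decomposition.} If $c$ is an idempotent, $L(c)$ is
diagonalisable with eigenvalues in $\{0,\frac12,1\}$. The eigenspaces $J(c,0)$
and $J(c,1)$ are subalgebras, and $J(c,0)J(c,1)=0$.

\item[(F4)] The algebra $J$ is a direct sum $J_1\oplus\dots\oplus J_n$ of simple
ideals, and every ideal is the sum of some of the $J_k$.
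\end{enumerate}

Exponentials, logarithms and powers are defined by acting on the eigenvalues.
They commute with the algebra automorphisms of $J$, which belong to $\Aut(\cC)$,
and $P(a^s)a^t=a^{2s+t}$ for $a\in\cC$. By (F1) the quadratic form $\Tr(x^2)$ is
positive definite, the idempotents are the elements with spectrum in $\{0,1\}$,
and the trace of a non-zero idempotent lies between $1$ and $r$.

We write $x\le y$ when $y-x$ is in the closure of $\cC$. The largest eigenvalue
$\min\{t\mid x\le te\}$ of $x$ is a sublinear function of $x$. Therefore
\[
\|x\|=\max_i|\lambda_i|\qquad\text{and}\qquad
|x|_\sigma=\max_i\lambda_i-\min_i\lambda_i
\]
define norms on $J$ and on $\bar J=J/\R e$ respectively. The class of $x$ in
$\bar J$ is written $[x]$.

\begin{defi}
For $a,b\in\cC$ put $M(a,b)=\inf\{t>0\mid tb-a\in\cC\}$. The Thompson metric on
$\cC$ and the Hilbert metric on the set of rays $\cC/\R_{>0}$ are
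\begin{align*}
d_T(a,b)&=\log\max\bigl(M(a,b),M(b,a)\bigr),\\
d_H(a,b)&=\log\bigl(M(a,b)M(b,a)\bigr).
\end{align*}
\end{defi}

An \emph{isometry} of a metric space is a distance preserving bijection of that
space onto itself. The group $\Aut(\cC)$ preserves $M$, so it acts by isometries
for both metrics. The full isometry groups, found in \cite{B}, are given in
Theorems \ref{thm:T} and \ref{thm:H}. The papers mentioned along the way are
cited for credit and comparison, and none of their results is used.

\section{Three formulas for the two metrics}

In this section and the next the two metrics are handled together. We let
$(X,d,V,N)$ stand for either of
\[
(\cC,\ d_T,\ J,\ \|\cdot\|)\qquad\text{and}\qquad
(\cC/\R_{>0},\ d_H,\ \bar J,\ |\cdot|_\sigma),
\]
and we name rays and classes by representatives. In both cases the maps
$a\mapsto a^t$ are defined on $X$, and $\exp\colon V\to X$ is a bijection. The
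formulas below are well known, see \cite{M,B,LRW}.

\begin{prop}\label{prop:formulas}
For $a,b\in X$ and $u,v\in V$ we have
\begin{gather}
d(a^{-1},b^{-1})=d(a,b),\qquad d(a^{-1},a)=2\,d(e,a),\label{eq:inv}\\
\lim_{t\to0^+}\frac{d(\exp tu,\exp tv)}{t}=N(v-u).\label{eq:lim}
\end{gather}
\end{prop}

\begin{proof}
The largest and smallest eigenvalues of $x\in\cC$ are $M(x,e)$ and $1/M(e,x)$,
so $d(e,x)=N(\log x)$. The isometry $P(a^{-1/2})$ sends $a$ to $e$, whence
\[
d(a,b)=N\bigl(\log(P(a^{-1/2})b)\bigr).
\]
Now \eqref{eq:inv} follows from $P(a^{1/2})b^{-1}=(P(a^{-1/2})b)^{-1}$ and
$P(a^{1/2})a=a^2$. Since $P(e+h)=\Id+2L(h)+P(h)$, we also have
\[
P(\exp(-tu/2))\exp(tv)=e+t(v-u)+O(t^2).
\]
This gives \eqref{eq:lim}, because $\log(e+w)=w+O(\|w\|^2)$ by (F1).
\end{proof}

\section{Reduction to linear isometries}

The passage to a linear problem is due to Bosch\'e \cite{B} and to Hatori and
Moln\'ar \cite{HM}. It rests on Moln\'ar's use in \cite{M} of the reflection
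argument for the Mazur--Ulam theorem (see V\"ais\"al\"a \cite{V}), of which the
next lemma is a variant.

\begin{defi}
A \emph{reflection with centre $c$} of a metric space is an involutive isometry
$s$ such that $d(x,s(x))=2\,d(x,c)$ for all $x$.
\end{defi}

If $g$ is an isometry, $gsg^{-1}$ is then a reflection with centre $g(c)$.

\begin{lemma}\label{lem:centre}
The reflections that exchange two given points $a$ and $b$ all have the same
centre.
\end{lemma}

\begin{proof}
Their centres are at distance $d(a,b)/2$ from $a$, so they form a set of finite
diameter $\delta$. Let $s$ and $s'$ be two such reflections, with centres $c$
and $c'$. Then $ss's$ is another one, with centre $s(c')$, and so
$2\,d(c',c)=d(c',s(c'))\le\delta$. Hence $2\delta\le\delta$ and $\delta=0$.
\end{proof}

We write $a\#b$ for this centre when it exists. It is defined by the metric
alone, so $g(a\#b)=g(a)\#g(b)$ for every isometry $g$. We need two instances.
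\begin{itemize}
\item In a normed space $u\#v=(u+v)/2$, as the reflection $x\mapsto u+v-x$
shows.
\item In $X$ we have $e\#a^2=a$. Indeed the inversion is a reflection with
centre $e$ by \eqref{eq:inv}. Its conjugate by $P(a^{1/2})$ has centre $a$ and
sends $e$ to $P(a^{1/2})a=a^2$.
\end{itemize}

\begin{prop}\label{prop:linear}
For every isometry $f$ of $X$ there are $A\in\Aut(\cC)$ and a linear isometry
$T$ of $(V,N)$ such that $f(\exp u)=A(\exp Tu)$ for all $u\in V$.
\end{prop}

\begin{proof}
Put $A=P(f(e)^{1/2})$. The isometry $g=A^{-1}f$ fixes $e$, so it commutes with
the square root $a\mapsto e\#a$. The bijection $T=\log\circ\, g\circ\exp$ of $V$
thus fixes $0$ and satisfies $g(\exp tu)=\exp(tTu)$ for $t=2^{-k}$, $k\geq0$.
For these $t$,
\[
d\bigl(\exp(tTu),\exp(tTv)\bigr)=d(\exp tu,\exp tv),
\]
and \eqref{eq:lim} shows that $T$ is an isometry of $V$. Hence $T$ preserves
$u\#v=(u+v)/2$. Being continuous and fixing $0$, it is linear.
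\end{proof}

A linear isometry permutes the extreme points of the closed unit ball. These
points are known, see \cite{K,WY} for (a) and \cite{MB,B} for (b).

\begin{lemma}\label{lem:ext}
(a) The extreme points of the unit ball of $J$ are the symmetries.

(b) If $r\ge2$, the extreme points of the unit ball of $\bar J$ are the classes
of the non-trivial idempotents.
\end{lemma}

\begin{proof}
(a) The cube $[-1,1]^r$ is the convex hull of its vertices, so by (F1) the ball
is the convex hull of the symmetries. Each symmetry maximises the strictly
convex function $\Tr(x^2)$ on the ball, and is therefore extreme.

(b) Applying $x\mapsto(e+x)/2$, we see that $I=\{x\mid 0\le x\le e\}$ is the
convex hull of the idempotents, and that they are extreme in $I$. The unit ball
of $\bar J$ is the image of $I$. Its extreme points are thus classes of
idempotents, and its centre $[0]=[e]$ is not one of them. Conversely let $p$ be
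a non-trivial idempotent, and let $[p]=[(x+y)/2]$ with $x,y\in I$. Then
$(x+y)/2=p+\lambda e$ lies in $I$ and has the eigenvalues $\lambda$ and
$\lambda+1$. So $\lambda=0$, and $x=y=p$.
\end{proof}

\section{Isometries of the Thompson metric}

At this point \cite{B} and \cite{LRW} quote the description of the linear
isometries of JB-algebras by Isidro and Rodr\'iguez-Palacios \cite{IR}, which
extends work of Kadison \cite{K} and of Wright and Youngson \cite{WY}. In finite
dimension it can be proved in a few lines.

For $\epsilon\in\{\pm1\}^n$ let $E_\epsilon$ be the linear map equal to
$\epsilon_k\Id$ on $J_k$. Let $\iota_\epsilon=\exp\circ E_\epsilon\circ\log$ be
the map $\sum_ka_k\mapsto\sum_ka_k^{\epsilon_k}$ of $\cC$, where $a_k\in J_k$.

\begin{prop}\label{prop:T}
Every linear isometry $T$ of $(J,\|\cdot\|)$ has the form $\Phi E_\epsilon$,
where $\Phi$ is an algebra automorphism.
\end{prop}

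\begin{proof}
Put $S=T^{-1}$ and $b=Se$. Let $x=\sum\lambda_ip_i$ be a spectral decomposition
and put $y_i=Sp_i$. By Lemma \ref{lem:ext}(a), $(\sum\eta_iy_i)^2=e$ for all
$\eta\in\{\pm1\}^r$. For $i\ne j$, multiplying by $\eta_i\eta_j$ and summing
over $\eta$ gives $y_iy_j=0$. Since $b=\sum y_i$, it follows that
\begin{equation}\label{eq:sq}
(Sx)^2=\sum\lambda_i^2y_i^2=L(b)S(x^2).
\end{equation}
The image of $L(b)$ therefore contains all the squares. These span $J$, so
$L(b)$ is invertible.

As $b$ is a symmetry, $b=2c-e$ for an idempotent $c$, and we have just seen that
$\frac12$ is not an eigenvalue of $L(c)$. By (F3), $J=J(c,1)\oplus J(c,0)$ is a
sum of two ideals, on which $L(b)$ is $\Id$ and $-\Id$. By (F4),
$L(b)=E_\epsilon$ for some $\epsilon$. Since $(E_\epsilon z)^2=z^2$ for all $z$,
\eqref{eq:sq} says that the linear bijection $E_\epsilon S$ preserves squares.
By polarisation it is an automorphism, and we take for $\Phi$ its inverse
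$TE_\epsilon$.
\end{proof}

\begin{thm}\label{thm:T}
The isometries of $(\cC,d_T)$ are exactly the maps $A\circ\iota_\epsilon$ with
$A\in\Aut(\cC)$ and $\epsilon\in\{\pm1\}^n$. The pair $(A,\epsilon)$ is unique,
so $\Aut(\cC)$ has index $2^n$ in the isometry group.
\end{thm}

\begin{proof}
Every isometry has this form by Propositions \ref{prop:linear} and \ref{prop:T},
since $\exp(\Phi E_\epsilon u)=\Phi(\iota_\epsilon(\exp u))$. Conversely
$M(a,b)=\max_kM(a_k,b_k)$, so $d_T$ is the maximum of the Thompson metrics of
the factors, and $\iota_\epsilon$ is an isometry by \eqref{eq:inv} applied to
each factor. Finally, if $A\iota_\epsilon=A'\iota_{\epsilon'}$ then
$\iota_{\epsilon\epsilon'}$ is linear. It fixes $e$, hence $2e$, which forces
$\epsilon=\epsilon'$ and then $A=A'$.
\end{proof}

\begin{rmk}
The index is miscounted in \cite[Section 4]{B}, where the formula gives $3$ for
the quadrant of $\R^2$ instead of $4$. The correct description of the group is
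already in \cite[Section 3]{LRW}.
\end{rmk}

\section{Isometries of the Hilbert metric}

This is the long part of the known proofs. In \cite{B} the spectral mean serves
to show that simultaneous diagonalisation is preserved. The ranks of idempotents
are then controlled by connectedness and counting, and the simple factors are
compared with one another. The later proofs reach more general cones, with more
tools. Walsh \cite{W} uses the horofunction boundary. Lemmens, Roelands and
Wortel \cite{LRW} draw from the geometry of $d_H$ a bijection of the idempotents
that preserves orthogonality, and then extend it. Roelands and Wortel \cite{RW}
obtain such a bijection from the faces of the dual ball and apply a version of
Dye's theorem. Hatori \cite{H} shows that a Lie triple product is preserved and
fixes the sign along chains of idempotents.

We start from an observation of Moln\'ar and Barczy \cite{MB}: modulo $\R e$,
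the images of two orthogonal idempotents add up to an idempotent. They go on to
the theory of commutativity preserving maps. We use instead the classical
identity \eqref{eq:kato} for two projections \cite[I.4.6]{Ka}, which settles one
Jordan frame at a time, and we fix the sign by a polynomial argument. These two
steps are the contribution of this section.

\begin{lemma}\label{lem:pair}
Let $p$ and $q$ be idempotents such that $|p-q|_\sigma=2$ and $[p+q]$ is the
class of an idempotent. Then $\spec(p+q)$ is contained in $\{0,1\}$ or in
$\{1,2\}$.
\end{lemma}

\begin{proof}
By hypothesis $\spec(p+q)\subset\{\lambda,\lambda+1\}$ for some $\lambda$, so it
suffices to show that $1\in\spec(p+q)$. Expanding the squares gives
\begin{equation}\label{eq:kato}
(p+q-e)^2=e-(p-q)^2.
\end{equation}
Now $p-q$ has an eigenvalue $\mu$ with $|\mu|\ge1$, so $(p+q-e)^2$ has the
eigenvalue $1-\mu^2\le0$. The eigenvalues of a square are non-negative. Hence
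this one is zero, and $0\in\spec(p+q-e)$.
\end{proof}

\begin{prop}\label{prop:H}
If $T$ is a linear isometry of $(\bar J,|\cdot|_\sigma)$, then $T$ or $-T$ is
induced by an algebra automorphism of $J$.
\end{prop}

We may assume $r\ge2$, since otherwise $\bar J=0$. As in \cite{B}, we use the
trace to return to $J$. The map $x\mapsto([x],\Tr x)$ is an isomorphism from $J$
onto $\bar J\times\R$, so two linear bijections $\Phi_+$ and $\Phi_-$ of $J$ are
defined by
\[
[\Phi_\pm x]=\pm T[x],\qquad \Tr(\Phi_\pm x)=\Tr x.
\]

\begin{lemma}\label{lem:frame}
Each Jordan frame $(p_i)$ is sent by $\Phi_+$ or by $\Phi_-$ to a family of
idempotents whose pairwise products are zero.
\end{lemma}

\begin{proof}[Proof of the Lemma]
By Lemma \ref{lem:ext}(b), $T[p_i]=[q_i]$ for non-trivial idempotents $q_i$. For
$i\ne j$ the same lemma shows that $[q_i+q_j]=T[p_i+p_j]$ is the class of an
idempotent (if $r=2$ it is the class of $0$). Moreover
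\begin{equation}\label{eq:two}
|q_i-q_j|_\sigma=|p_i-p_j|_\sigma=2 .
\end{equation}
By Lemma \ref{lem:pair}, each pair $\{i,j\}$ is \emph{low}, meaning that
$\spec(q_i+q_j)\subset\{0,1\}$, or \emph{high}, meaning that
$\spec(q_i+q_j)\subset\{1,2\}$. Replacing $T$ by $-T$ and each $q_i$ by $e-q_i$
exchanges low with high, and $\Phi_+$ with $\Phi_-$. So we may assume that
$\{1,2\}$ is low.

Let $i,j,k$ be distinct, with $\{i,j\}$ low. If $\{i,k\}$ were high we would
have $q_i+q_j\le e\le q_i+q_k$, hence $0\le q_k-q_j\le e$, contrary to
\eqref{eq:two}. Thus a pair that meets a low pair is low, and it follows that
all pairs are low.

Each $q_i+q_j$ with $i\neq j$ is then an idempotent, which means that
$q_iq_j=0$. So $q_1+\dots+q_r$ is an idempotent, and its trace is at most $r$.
Each $q_i$ has trace at least $1$. Hence $\Tr q_i=1=\Tr p_i$, and
$\Phi_+p_i=q_i$ for all $i$.
\end{proof}

\begin{proof}[Proof of the Proposition]
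Put $D_\pm(x)=\Phi_\pm(x^2)-(\Phi_\pm x)^2$. Writing $x=\sum\lambda_ip_i$ and
applying the lemma, we find that $D_+(x)=0$ or $D_-(x)=0$ for each $x\in J$. The
product of the two real polynomials $\Tr(D_+(x)^2)$ and $\Tr(D_-(x)^2)$ thus
vanishes on $J$, so one of them vanishes identically. The corresponding map
$\Phi_\pm$ preserves squares, and by polarisation it is an automorphism.
\end{proof}

\begin{thm}\label{thm:H}
The isometries of $(\cC/\R_{>0},d_H)$ are exactly the maps induced by
$a\mapsto A(a)$ and by $a\mapsto A(a^{-1})$, with $A\in\Aut(\cC)$.
\end{thm}

\begin{proof}
These maps are isometries by \eqref{eq:inv}. There are no others by Propositions
\ref{prop:linear} and \ref{prop:H}, since
$\exp(\pm\Phi u)=\Phi((\exp u)^{\pm1})$ for an automorphism $\Phi$.
\end{proof}

\begin{cor}
The image of $\Aut(\cC)$ is the whole isometry group of the Hilbert metric if
$r\le2$, and has index two in it if $r\ge3$.
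\end{cor}

\begin{proof}
By the theorem, we only have to decide whether some $A\in\Aut(\cC)$ acts on rays
as the inversion does. We argue as in \cite{B} and \cite[Section 2]{RW}. If
$r=1$ there is a single ray. If $r=2$ the linear involution $Ax=(\Tr x)e-x$
exchanges the two eigenvalues of $x$, so $A\in\Aut(\cC)$ and
$Aa=\lambda_1\lambda_2\,a^{-1}$.

Conversely, if such an $A$ exists and $a\in\cC$, then $A(a+e)=Aa+Ae$ gives
$(a+e)^{-1}=\alpha a^{-1}+\beta e$ for some $\alpha,\beta>0$. Every eigenvalue
of $a$ then solves the quadratic equation
$\lambda=(\alpha+\beta\lambda)(\lambda+1)$. No element of $\cC$ has three
distinct eigenvalues, and so $r\le2$.
\end{proof}

\begin{rmk}
The symmetric cones of rank at most two are the half-line, the quadrant of
$\R^2$ and the Lorentz cones \cite{FK}. This is the list given in \cite{B}.
\end{rmk}

\begin{rmk}
Proposition \ref{prop:H} makes no assumption about simultaneously diagonalisable
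pairs, so it also answers the question that closes \cite{B}. That answer was
already known, as a special case of \cite[Theorem 4.4]{RW}.
\end{rmk}

\end{document}
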